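\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Universal Series for Hilbert Schemes and the Jones Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the universal series attached to a real power $c(T)^\theta$ of the total Chern class on Hilbert schemes of points on surfaces. One of these series records the integrals of $c(T)^\theta$ over the generalized Kummer varieties. For $0<\theta<2$ we continue it along the negative axis to a critical point and find its exponent there. The series is analytic at that point if and only if $\theta=2\cos(\pi/h)$ for an integer $h\ge3$, that is, if and only if $\theta^2$ is a Jones index below $4$. As an application, we show that the positivity of the top Chern numbers of generalized Kummer varieties is isolated: for $0<\theta\le 6/5$ and $\theta\ne1$, the integrals of $c(T)^\theta$ change sign infinitely often.
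\end{abstract}
\maketitle

\section{Introduction}
\subsection{Universal Series for Tangent Bundles of Hilbert Schemes}
Write $S^{[n]}$ for the Hilbert scheme of $n$ points on a smooth complex projective surface $S$. Ellingsrud, G\"ottsche, and Lehn \cite{EGL} showed that integrals of multiplicative classes over these spaces are governed by finitely many universal power series. Johnson \cite{Joh} predicted a correspondence between the series for Chern classes of tautological sheaves and those for Euler characteristics of line bundles. The correspondence is now proved, and these series are known \cite{GM,GMC}. The series for Chern classes of the tangent bundle are much less well understood.

We consider the tangent analogue of Johnson's family, in which a real multiple $\theta T$ of the tangent bundle takes the place of a tautological sheaf of varying rank. Let $K_n$ be the generalized Kummer variety of dimension $2n-2$, and let $L_n$ be the line bundle on $S^{[n]}$ induced by a line bundle $L$ on $S$. We start from the following result.

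\begin{thm}[\cite{EGL}, Theorem 4.2; \cite{NW}, Proposition 3 and the proof of Theorem 1]\label{thm:universal}
For each multiplicative class $\varphi$ there are power series $A,B,C,D$ in $z$ such that, for all $S$ and $L$,
\[
\sum_{n\ge0}z^n\int_{S^{[n]}}\varphi(T)\,e^{c_1(L_n)}=\exp\left(L^2A+L.c_1(S)\,B+c_1(S)^2C+c_2(S)D\right).
\]
Moreover $A=\sum_{n\ge1}\frac{z^n}{2n^2}\int_{K_n}\varphi(T)$.
\end{thm}

Take $\varphi=c^\theta$ and put
\[
k_n(\theta)=\int_{K_n}c(T)^\theta,\qquad V_\theta(z)=2z\frac{dA}{dz}=\sum_{n\ge1}\frac{k_n(\theta)}{n}z^n .
\]
Each $k_n$ is a polynomial in $\theta$. For example, $k_1=1$, $k_2=24\theta$, and $k_3=54\theta(7\theta-5)$. At $\theta=1$ we get the Euler characteristic
\begin{equation}\label{eq:euler}
k_n(1)=n^3\sigma(n),\qquad \sigma(n)=\sum_{d\mid n}d,
\end{equation}
computed by G\"ottsche \cite[Corollary 2.4.13]{Got}. Our main theorem shows that $\theta=1$ is the first of an infinite sequence of special exponents.

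\begin{thm}\label{thm:main}
Let $0<\theta<2$, and write $\theta=2\cos\pi b$ with $0<b<\frac12$. Then $V_\theta$ converges near $0$, and there are constants $0<\rho_\theta<1$ and $C_\theta>0$ such that $V_\theta$ continues analytically along $(-\rho_\theta,0]$ and
\[
V_\theta(z)\sim -C_\theta\,(z+\rho_\theta)^{1/b-2}\qquad\text{as }z\downarrow-\rho_\theta .
\]
It continues analytically through $-\rho_\theta$ if and only if
\[
\theta=2\cos(\pi/h)\quad\text{for an integer }h\ge3 .
\]
\end{thm}

The squares of these exponents are exactly the indices of subfactors that lie below $4$ \cite{Jon}.

Nieper-Wi\ss kirchen \cite{NW} asked whether all Chern numbers of hyperk\"ahler manifolds are positive. Oberdieck, Song, and Voisin \cite{OSV} proved that all Chern character numbers of $K_n$ have sign $(-1)^{n-1}$. A positive answer for $K_n$ would give $k_n(\theta)>0$ for all integers $\theta\ge1$, and one might expect the same for real $\theta\ge1$. This is false, arbitrarily close to $\theta=1$.

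\begin{thm}\label{thm:signs}
Let $0<\theta\le 6/5$ and $\theta\neq1$. Then $k_n(\theta)$ is positive for infinitely many $n$ and negative for infinitely many $n$.
\end{thm}

Section \ref{sec:eq} sets up an equilibrium problem on an interval $[-R,R]$. In Section \ref{sec:hilb} we express the universal series through its energy, by a change of variables between $z$ and $R$. In Section \ref{sec:main} we prove Theorem \ref{thm:main} by analyzing the limit $R\to\frac12$, where the interval meets its translates by $\pm1$. Section \ref{sec:special} looks at particular values of $\theta$, and Section \ref{sec:signs} proves Theorem \ref{thm:signs}.

\subsection{Earlier Work and Limitations}
The study of hook length sums through a variational problem is due to Nekrasov and Okounkov \cite{NO}. In Section \ref{sec:hilb} we use Kerov's interlacing coordinates \cite{Ker} and the cancellation of poles that underlies Nekrasov's $qq$-characters \cite{Nek}. The idea of varying the interval in a convolution equation goes back to M.~G.~Krein.

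The exponent $b$ is familiar from Kostov's $O(n)$ loop model on random surfaces \cite{Kos,BBG}. Near the end of the interval our equation becomes the equation of that model, with loop weight $\theta$. The two-term description of its solutions in Section \ref{sec:edge} follows Eynard and Kristjansen \cite{EK}. For $\theta=1$ the global equation is of the kind solved in \cite{KKN}. As far as I know, Theorems \ref{thm:main} and \ref{thm:signs} are new.

This paper falls short of answering Nieper-Wi\ss kirchen's question. Theorem \ref{thm:signs} concerns non-integral exponents, so it gives no counterexample. We also treat only the series $A$, and not $C$ or $D$.

\section{Equilibrium Measures}\label{sec:eq}
\subsection{Set up}
Let $f$ be an even real analytic function on an interval around $0$, with $f(0)=0$. Put
\[
\kappa(x)=f(x)-2\log|x|,\qquad I(\mu,\nu)=\iint\kappa(x-y)\,d\mu(x)\,d\nu(y),
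\]
and $I(\mu)=I(\mu,\mu)$. We write $I_0$ for this form when $f=0$.

Let $\omega=dx/(\pi\sqrt{R^2-x^2})$ be the arcsine measure on $[-R,R]$. Let $\MM_R$ be the space of signed measures $p\,\omega$, where $p$ is even and analytic near $[-R,R]$. Expand $p=\sum p_jT_j(x/R)$ in Chebyshev polynomials. Only even $j$ occur, and $p_0$ is the mass of $\mu=p\,\omega$. For $|x|\le R$ one has the classical formula
\begin{equation}\label{eq:cheb}
-2\int\log|x-y|\,d\mu(y)=-p_0\log\frac{R^2}{4}+\sum_{j\ge2}\frac2j\,p_jT_j(x/R).
\end{equation}
Hence $I_0(\mu)=-p_0^2\log(R^2/4)+\sum_{j\ge2}p_j^2/j$.

Call $R$ \emph{admissible} if $f$ is analytic near $[-2R,2R]$ and $I(\nu)>0$ for every non-zero $\nu\in\MM_R$ of mass $0$. All small $R$ are admissible, because $I(\nu)=(1+O(R^2))I_0(\nu)$ for such $\nu$.

\begin{lem}\label{lem:exist}
For admissible $R$ there is a unique $\mu_R=p_R\,\omega\in\MM_R$ of mass $1$ such that $\kappa*\mu_R$ is a constant $E(R)$ on $(-R,R)$. It minimizes $I$ among elements of mass $1$, and $I(\mu_R)=E(R)$. The quantities $p_R(Rt)$ and $E(R)+\log(R^2/4)$ are holomorphic in $R^2$ near each admissible value. They are also holomorphic near $R^2=0$, where they equal $1$ and $0$.
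\end{lem}
\begin{proof}
By \eqref{eq:cheb}, the conditions are $p_0=1$ and
\begin{equation}\label{eq:fredholm}
p_j+\tfrac j2\,(f*\mu)_j=0\qquad(j\ge2),
\end{equation}
where the subscript denotes a Chebyshev coefficient. Rescale to $[-1,1]$, and work with bounded even holomorphic functions on a thin ellipse with foci $\pm1$. The second term of \eqref{eq:fredholm} defines an operator with values holomorphic on a larger ellipse. This operator is therefore compact. It is holomorphic in $R^2$ and vanishes at $R=0$.

A solution of mass $0$ has $I(\nu)=0$, so it is zero. The Fredholm alternative now gives existence, uniqueness, and holomorphic dependence. Finally, $I(\mu_R+\nu)=E(R)+I(\nu)$ when $\nu$ has mass $0$.
\end{proof}

\subsection{Varying the Interval}
\begin{lem}\label{lem:vary}
At an admissible $R$ we have the following.
\begin{enumerate}
\item $E'(R)=-2p_R(R)^2/R$.
\item $RE'(R)=-2+\iint(x-y)f'(x-y)\,d\mu_R(x)\,d\mu_R(y)$.
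\item If $E'(R)\ne0$, then $\frac{d^2}{dE^2}\int x^2d\mu_R=2/E'(R)^2$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\mu=p\,\omega$ for $\mu_R$. As distributions,
\[
(R^2-x^2)\partial_R\omega=-R\omega,\qquad R\,\partial_x\omega=-x\,\partial_R\omega,\qquad(\partial_R^2-\partial_x^2)\omega=-R^{-1}\partial_R\omega .
\]
The first identity shows that $\partial_R\mu=p(R)\,\partial_R\omega+\nu$, where $\nu\in\MM_R$ has mass $0$. On $(-R,R)$ we have $\kappa*\partial_R\mu=E'$ and $\kappa*\partial_R\omega=-2/R+f*\partial_R\omega$. Integrating against $\mu$ and using $I(\mu,\nu)=0$, we get
\[
E'=p(R)\left(-2/R+\langle\partial_R\omega,f*\mu\rangle\right).
\]
For even $j$ one has $\langle\partial_R\omega,T_j(x/R)\rangle=j/R$. By \eqref{eq:fredholm}, the last pairing is therefore $-\frac2R\sum_{j\ge2}p_j=-\frac2R(p(R)-1)$. This proves (1).

For (2), rescale to $[-1,1]$ and differentiate $E=I(\mu)$. The derivative of the rescaled measure has mass $0$, so it contributes nothing.

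For (3), let $\nu=\partial_E^2\mu-(E')^{-2}\partial_x^2\mu$. It has mass $0$, and $\kappa*\nu=0$ on $(-R,R)$. The three identities show that $\nu\in\MM_R+\RR\,\partial_R\omega$. By (1) we have $p(R)\ne0$, so $\nu-c\,\partial_E\mu\in\MM_R$ for some $c$. This measure has mass $0$ and constant potential $-c$. Admissibility forces it to vanish, so $c=0$ and $\nu=0$. Now pair $\nu$ with $x^2$.
\end{proof}

\section{Hilbert Schemes and Equilibrium Measures}\label{sec:hilb}
Let $\varphi(x)=1+\cdots$ be a convergent real power series, regarded as a multiplicative class. Put $F(x)=\varphi(x)\varphi(-x)$ and $f=\log F$. By Lemma \ref{lem:exist},
\[
q=e^{-E(R)}=\tfrac14R^2+\cdots
\]
is an invertible change of variables between $q$ and $R^2$.

\begin{prop}\label{prop:capacity}
For small $R$ and $q=e^{-E(R)}$,
\[
\sum_{n\ge1}(-1)^{n-1}\frac{q^n}{n}\int_{K_n}\varphi(T)=\frac1{E'(R)^2}.
\]
\end{prop}

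\subsection{Localization}
Let a torus act on $\CC^2$ with weights $\eps_1,\eps_2$, and consider the equivariant integrals
\[
Z(\eps_1,\eps_2;z)=\sum_{n\ge0}z^n\int_{(\CC^2)^{[n]}}\varphi(T)\exp\Big(\sum_{j\ge0}t_j\ch_j(\OO^{[n]})\Big).
\]
The following fact is well known, and we include the short proof.

\begin{lem}\label{lem:poles}
The series $\eps_1\eps_2\log Z$ is a power series in $\eps_1,\eps_2,t,z$. Its value at $\eps_1=\eps_2=0$, $t=0$ is
\[
\Psi(z)=\sum_{n\ge1}\frac{z^n}{n^4}\int_{K_n}\varphi(T).
\]
\end{lem}
\begin{proof}
Pushing forward to $(\CC^2)^n/\mathfrak S_n$ shows that $Z$ has poles only along $\eps_1\eps_2=0$. Form the same series for $\PP^1\times\CC$, with the extra factor $e^{c_1(L_n)}$. For suitable equivariant line bundles $L$, localization gives
\[
Z(\eps_1,\eps_2;ze^{l\eps_1})\,Z(-\eps_1,\eps_2;z),\qquad l=0,1 .
\]
These products have no pole along $\eps_1=0$, since $(\PP^1\times\CC)^{[n]}$ is proper over $\CC^n/\mathfrak S_n$. Subtracting their logarithms, we see that $(e^{n\eps_1}-1)[z^n]\log Z$ has no pole along $\eps_1=0$. The same argument applies to $\eps_2$, which proves the first claim.

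Now localize the series of Theorem \ref{thm:universal} on a toric surface. The part of its logarithm that is quadratic in $L$ is $\frac12L^2(z\frac d{dz})^2\Psi$. Thus $2A=(z\frac d{dz})^2\Psi$, and the second claim follows.
\end{proof}

\subsection{The Series as an Energy}
\begin{proof}[Proof of Proposition \ref{prop:capacity}]
Set $\eps_1=-\eps_2=\eps$, $t=0$, and $z=-q$. Then $Z$ is a sum over partitions $\lambda$ of the weights
\[
w_\lambda=q^{|\lambda|}\prod_{\square\in\lambda}\frac{F(\eps h_\square)}{(\eps h_\square)^2},
\]
where $h_\square$ is the hook length. Write $\langle\,\cdot\,\rangle$ for the normalized average with these weights.

Let $\mu_\lambda$ have an atom of mass $1$ at $\eps c$ for each content $c$ of an addable box, and an atom of mass $-1$ for each removable box. Equivalently,
\[
\mu_\lambda=\delta_0+\sum_{\square\in\lambda}\left(\delta_{\eps(c_\square+1)}-2\delta_{\eps c_\square}+\delta_{\eps(c_\square-1)}\right).
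\]
Its moments satisfy $m_0=1$, $m_1=0$, and $m_2=2\eps^2|\lambda|$. For $j\ge2$, the moment $m_j$ is $\eps^2$ times a $\mathbb Q[\eps]$-linear combination of the classes $\ch_i(\OO^{[n]})$ restricted to $\lambda$. By Lemma \ref{lem:poles}, a joint cumulant of $l$ moments is $O(\eps^{2l-2})$ in each order of $q$. Hence $\langle m_j\rangle$ has a limit $\bar m_j(q)$ as $\eps\to0$, and $\langle P(m)\rangle\to P(\bar m)$ for every polynomial $P$. The same lemma gives
\begin{equation}\label{eq:m2}
\bar m_2=2\sum_{n\ge1}(-1)^{n-1}\frac{q^n}{n^3}\int_{K_n}\varphi(T).
\end{equation}

To a measure $\mu$ of mass $1$ we associate
\begin{align*}
Y(x)&=\exp\int\log(x-y)\,d\mu(y)=x\exp\Big(-\sum_{j\ge1}\frac{m_j}{jx^j}\Big),\\
r(x)&=\exp(f*\mu)(x)=\exp\Big(\sum_{j\ge0}\frac{(-1)^jm_j}{j!}f^{(j)}(x)\Big).
\end{align*}
Suppose $\Lambda$ is obtained from $\lambda$ by adding a box of content $c$, and put $a=\eps c$. The changes in hook lengths along the row and column of this box telescope, and we find
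\[
\frac{w_\Lambda}{w_\lambda}=\frac{qF(\eps)\,r_\lambda(a)}{\eps^2\,Y_\lambda'(a)^2},\qquad
Y_\Lambda(x)=Y_\lambda(x)\,\frac{(x-a)^2-\eps^2}{(x-a)^2}.
\]
Thus the residues at $a$ of $w_\Lambda Y_\Lambda$ and of $w_\lambda qF(\eps)r_\lambda/Y_\lambda$ cancel. It follows that $\langle Y+qF(\eps)r/Y\rangle$, expanded for $|\eps|\ll|x|\ll1$, contains no negative powers of $x$. Since $m_j(\lambda)=O(\eps^j)$, only finitely many monomials in the moments contribute to the limit in each order of $q$. So for the moments $\bar m_j$,
\begin{equation}\label{eq:loop}
Y+qr/Y\quad\text{contains no negative powers of }x .
\end{equation}
Together with $\bar m_0=1$ and $\bar m_1=0$, this determines all $\bar m_j$ by induction on the order in $q$.

Now form $Y$ and $r$ from $\mu_R$, for small $R$. The equation $\kappa*\mu_R=E$ says that the boundary values of $Y$ on $(-R,R)$ satisfy $Y_+Y_-=qr$, with $q=e^{-E}$. Thus $Y+qr/Y$ has no jump across the interval. It is bounded at the endpoints, so it is holomorphic near $0$. The moments of $\mu_R$ therefore satisfy \eqref{eq:loop}, and so they equal the $\bar m_j$. Apply $(q\frac d{dq})^2=\frac{d^2}{dE^2}$ to \eqref{eq:m2} and use Lemma \ref{lem:vary} (3).
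\end{proof}

\section{The Main Theorem}\label{sec:main}
In this section $\varphi=(1+x)^\theta$, so that $f=\theta\log(1-x^2)$. We write $I_\theta$ for the energy. Proposition \ref{prop:capacity} becomes
\begin{equation}\label{eq:negative}
V_\theta(-q)=-1/E'(R)^2,\qquad q=e^{-E(R)} .
\end{equation}

\subsection{Continuation along the Negative Axis}
Let $\HH$ be the space of even distributions in $H^{-1/2}(\RR)$ supported in $[-\frac12,\frac12]$. It contains $\MM_R$ for $R\le\frac12$, and the smooth functions supported in the open interval are dense in it. The form $I_\theta$ is bounded on $\HH$, since $\kappa$ is a combination of translates of $\log|x|$. On elements of mass $0$, the form $I_0$ is equivalent to the square of the norm.

\begin{lem}\label{lem:coercive}
If $\nu\in\HH$ has mass $m$, then $I_2(\nu)\ge m^2/2$. Consequently $I_\theta\ge(1-\theta/2)I_0$ for $0\le\theta\le2$.
\end{lem}
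\begin{proof}
We may assume that $\nu$ is smooth. For $\theta=2$ and $|x|<1$, the product formula for the tangent gives
\[
\kappa(x)=2\log\cot\frac{\pi|x|}2+2\log\frac\pi2-2\sum_{l\ge1}e_lx^{2l},
\]
where $e_l=(2^{-2l}-3^{-2l}+\cdots)/l$ lies between $0$ and $4^{-l}/l$. The first term equals $4\sum_{j\text{ odd}}\cos(\pi jx)/j$, so its energy is
\[
J=4\sum_{j\text{ odd}}\frac1j\Big(\int\cos\pi jx\,d\nu\Big)^2\ge0 .
\]
For $i\ge1$, write $(2x)^{2i}-1=\sum_{j\text{ odd}}h_j\cos\pi jx$ on $[-\frac12,\frac12]$. Parseval's identity for the derivative gives
\[
\sum j^2h_j^2=\frac{32i^2}{\pi^2(4i-1)}\le\frac{32i}{3\pi^2}.
\]
By Cauchy--Schwarz, $|\int(2x)^{2i}d\nu|\le|m|+\sqrt{0.28\,iJ}$. The odd moments of $\nu$ vanish, so the binomial theorem yields
\[
\iint(x-y)^{2l}d\nu\,d\nu\le\tfrac12\big(|m|+\sqrt{0.14\,lJ}\big)^2\le\tfrac58m^2+0.35\,lJ .
\]
Summing over $l$, we obtain
\[
I_2(\nu)\ge\left(2\log\tfrac\pi2-\tfrac54\log\tfrac43\right)m^2+\left(1-\tfrac{0.7}3\right)J\ge\tfrac12m^2 .
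\]
The second claim follows from $I_\theta=\frac\theta2I_2+(1-\frac\theta2)I_0$.
\end{proof}

Fix $0<\theta<2$. Every $R<\frac12$ is admissible, and $\mu_R$ minimizes $I_\theta$ among the elements of $\HH$ that have mass $1$ and support in $[-R,R]$. Let $\mu_*$ be the minimizer among all elements of $\HH$ of mass $1$. Its potential is constant on $(-\frac12,\frac12)$. By density, $\mu_R\to\mu_*$ in $\HH$ as $R\to\frac12$. We define
\[
E_*(\theta)=I_\theta(\mu_*),\qquad\rho_\theta=e^{-E_*(\theta)} .
\]
Since $I_0\ge\log16$ and $I_2\ge\frac12$ on elements of mass $1$, we have $\rho_\theta<1$.

\begin{lem}\label{lem:positive}
For $R<\frac12$, all Chebyshev coefficients of $p_R$ are non-negative. In particular $p_R(R)\ge1$, and $\int x^{2i}d\mu_R\ge\int x^{2i}d\omega$ for all $i$.
\end{lem}
\begin{proof}
The Taylor coefficients of $-f$ are non-negative, and so are the Chebyshev coefficients of monomials. Hence \eqref{eq:fredholm} has the form $\nu=v+M\nu$, where $\nu=\mu_R-\omega$, and the vector $v$ and the matrix $M$ have non-negative entries.

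The operator $M$ is symmetric for $I_0$, and
\[
I_0(M\nu,\nu)=I_0(\nu)-I_\theta(\nu)\le\tfrac\theta2I_0(\nu)
\]
for all $\nu$ of mass $0$. Replacing the coefficients of $\nu$ by their absolute values gives the same bound for $|I_0(M\nu,\nu)|$. So $\|M\|\le\theta/2<1$, and the solution is $\sum_{l\ge0}M^lv$.
\end{proof}

The behavior as $R\to\frac12$ is described by the next result, which is proved in Section \ref{sec:edge}.

\begin{prop}\label{prop:edge}
Put $d=\frac12-R$ and $\tau=(d^{2b},d^2,d^{4-2b})$. There are holomorphic functions $\alpha,\gamma$ near $0\in\CC^3$, with $\alpha(0)\ne0$, such that for small $d>0$
\[
p_R(R)=\sqrt R\;d^{\,b-1/2}\left(\alpha(\tau)+d^{\,2-2b}\gamma(\tau)\right).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:vary} (1) and \ref{lem:positive}, we have $E'<0$ on $(0,\frac12)$. So $R\mapsto q$ is an analytic diffeomorphism onto $(0,\rho_\theta)$, and \eqref{eq:negative} continues $V_\theta$ along $(-\rho_\theta,0]$.

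Write $G=\alpha(\tau)+d^{2-2b}\gamma(\tau)$. It is real and tends to $\alpha(0)\ne0$. We have
\[
-E'(R)=2d^{\,2b-1}G^2,\qquad V_\theta(-q)=-\frac{d^{\,2-4b}}{4G^4}.
\]
Integrating the first formula shows that $\rho_\theta-q$ is asymptotic to a positive multiple of $d^{2b}$. The second formula then gives the stated asymptotics. If $V_\theta$ is analytic at $-\rho_\theta$, the exponent $1/b-2$ must be an integer, so $1/b$ is an integer $h\ge3$.

Conversely, suppose $b=1/h$, and put $y=d^{2/h}$. Then $\tau=(y,y^h,y^{2h-1})$ and $d^{2-2b}=y^{h-1}$. So $G$ is holomorphic in $y$ and non-zero at $y=0$. The formulas above become
\[
\frac{dE}{dy}=hG^2,\qquad V_\theta(-q)=-\frac{y^{h-2}}{4G^4}.
\]
Thus $y$ is a holomorphic function of $q$ near $\rho_\theta$, and so is $V_\theta(-q)$.
\end{proof}

\subsection{The End of the Interval}\label{sec:edge}
To prove Proposition \ref{prop:edge}, we first solve the equation explicitly near the endpoint $\frac12$. We then show that the rest of the interval affects this local solution only through one bounded operator, which does not depend on $d$.

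For $\nu\in\HH$, let $W(x)=\int d\nu(y)/(x-y)$. This function is odd, and
\begin{equation}\label{eq:growth}
|W(x)|\le C\|\nu\|/|\im x|\qquad(|x|\le2).
\end{equation}
On $(-\frac12,\frac12)$ we have
\begin{equation}\label{eq:force}
(\kappa*\nu)'(x)=-W_+(x)-W_-(x)+\theta W(x+1)+\theta W(x-1),
\end{equation}
where $W_\pm$ are the boundary values. Put $x=\frac12+s$. Since $\theta\ne\pm2$, there is a unique holomorphic function $\eta$ on $|s|<1$ with $2\eta(s)+\theta\eta(-s)=\theta W(\frac32+s)$. Let $u(s)=W(\frac12+s)-\eta(s)$. Wherever $\kappa*\nu$ is constant, \eqref{eq:force} says that
\begin{equation}\label{eq:On}
u_+(s)+u_-(s)+\theta u(-s)=0\qquad(s<0).
\end{equation}

Consider a solution of \eqref{eq:On} on an annulus around $0$, slit along the negative axis. The equation continues it to the universal cover of the annulus. There the substitution $s\mapsto e^{i\pi}s$ satisfies a quadratic equation with distinct roots $-e^{\pm i\pi b}$. Hence
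\begin{equation}\label{eq:outer}
u(s)=s^{b-1}g_1(s^2)+s^{1-b}g_2(s^2)
\end{equation}
for unique Laurent series $g_1,g_2$. For $\im s>0$, they are recovered from $u(s)$ and $u(-s)$ by a linear system of determinant $-2i\sin\pi b\ne0$.

Let $\mathcal S$ be the complex span of those $\nu\in\HH$ whose potential is constant on $|x|<\frac12-\frac1{16}$. For $\nu\in\mathcal S$, formula \eqref{eq:outer} holds on $\frac1{16}<|s|<\frac12$. We regard $g(\nu)=(g_1,g_2)$ as an element of the Hilbert space $\LL$ of pairs of $L^2$ functions of $s^2$ on the circle $|s|=\frac18$. Write $\LL=\LL^+\oplus\LL^-$ and $g=g^++g^-$ for the splitting into non-negative and negative powers.

We will use the following elementary fact twice. If $H$ is holomorphic on $t/2<|s|<2t$ and $|H|\le M/|\im s|$ there, then
\begin{equation}\label{eq:mean}
|H|\le CM/t\quad\text{on }|s|=t .
\end{equation}
This is the mean value inequality for the subharmonic function $|H|^{1/2}$.

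\begin{lem}\label{lem:limit}
We have $g^-(\mu_*)=0$, and the first component of $g(\mu_*)$ does not vanish at $s=0$.
\end{lem}
\begin{proof}
For $\mu_*$, formula \eqref{eq:outer} holds on the punctured disc. By \eqref{eq:growth} and \eqref{eq:mean}, we have $g_1=O(|s|^{-b})$ and $g_2=O(|s|^{b-2})$. Both are functions of $s^2$, so their singularities at $0$ are removable.

Letting $R\to\frac12$ in Lemma \ref{lem:positive} gives $W(x)\ge(x^2-\frac14)^{-1/2}$ for real $x>\frac12$. Thus $u$ is unbounded as $s\downarrow0$, which forces $g_1(0)\ne0$.
\end{proof}

\begin{lem}\label{lem:operator}
There is a bounded operator $\mathcal R\colon\LL^-\to\LL^+$ such that $g^+(\nu)=\mathcal R\,g^-(\nu)$ for all $\nu\in\mathcal S$ of mass $0$.
\end{lem}
\begin{proof}
It suffices to prove $\|g^+\|\le C\|g^-\|$, since a bounded operator on a subspace of a Hilbert space extends to the whole space. Write $u=u^++u^-$ according to $g=g^++g^-$. Choose a smooth radial function $\chi(s)$ equal to $1$ for $|s|\le\frac14$ and to $0$ for $|s|\ge\frac38$. Define an odd function $\widetilde W$ by modifying $W$ near $\pm\frac12$, with
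\[
\widetilde W(\tfrac12+s)=
\begin{cases}
\eta(s)+u^+(s)&\text{for }|s|\le\frac14,\\
W(\frac12+s)-\chi(s)u^-(s)&\text{for }\frac14\le|s|<\frac12 .
\end{cases}
\]
Both $u^+$ and $u^-$ solve \eqref{eq:On}, and $\chi$ is radial. So the right side of \eqref{eq:force}, formed with $\widetilde W$, vanishes on all of $(-\frac12,\frac12)$.

The jump of $\widetilde W$ defines an even measure $\tilde\nu$. Its density is smooth in the interior and is $O(|s|^{b-1})$ at the ends, so $\tilde\nu\in\HH\otimes\CC$. Off the interval, $\bar\partial\widetilde W$ is supported on two annuli and is bounded by $C\|g^-\|$. Also $\widetilde W=O(x^{-2})$ at infinity, since $\nu$ has mass $0$. By the Cauchy--Pompeiu formula, the Cauchy transform of $\tilde\nu$ is $\widetilde W+e$, where $e$ is continuous and
\[
|e(x)|\le C\|g^-\|/(1+|x|).
\]
It follows that the mass $m$ of $\tilde\nu$ is at most $C\|g^-\|$ in absolute value. By \eqref{eq:force}, so is $(\kappa*\tilde\nu)'$ on $(-\frac12,\frac12)$.

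Thus $\tilde\nu-m\mu_*$ has mass $0$, and its potential is a constant plus a function of Lipschitz norm at most $C\|g^-\|$. Lemma \ref{lem:coercive}, applied to real and imaginary parts, gives $\|\tilde\nu\|\le C\|g^-\|$. This bounds $W(\frac32+s)=\widetilde W(\frac32+s)$, and hence $\eta$, by $C\|g^-\|$ on $|s|\le\frac14$. With \eqref{eq:growth} it then gives $|u^+(s)|\le C\|g^-\|/|\im s|$ on this disc. Solving for $g^+$ and applying \eqref{eq:mean} with $t=\frac18$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:edge}]
Let $0<d<\frac1{16}$, so that $\mu_R\in\mathcal S$. Its function $u$ is holomorphic on the disc $|s|<\frac12$ slit along $s\le-d$. It satisfies \eqref{eq:On} on the slit, and it has at worst an inverse square root singularity at $-d$. Two functions with the same properties are
\[
\phi_\beta(s)=(d/2)^{\beta-1}\,\frac{\sinh\beta v}{\sinh v},\qquad s=d\cosh v,\qquad\beta=b,\ 2-b .
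\]
For $|s|>d$ they have the expansions
\begin{equation}\label{eq:expansion}
\phi_\beta(s)=s^{\beta-1}P_\beta(d^2/s^2)-(d/2)^{2\beta}s^{-\beta-1}P_{-\beta}(d^2/s^2),
\end{equation}
where $P_\beta(y)=\big(\frac{1+\sqrt{1-y}}2\big)^\beta/\sqrt{1-y}$.

For two such solutions $u$ and $\tilde u$, put
\[
[u,\tilde u]=\frac{\sqrt{d^2-s^2}}{s}\,\big(u(s)\tilde u(-s)-u(-s)\tilde u(s)\big).
\]
By \eqref{eq:On}, both factors change sign across the slits $s<-d$ and $s>d$. Their product is bounded at $\pm d$ and at $0$. So $[u,\tilde u]$ is an even holomorphic function on the disc. The function $[\phi_b,\phi_{2-b}]$ is entire, and by \eqref{eq:expansion} it is a non-zero constant. Cramer's rule now gives
\begin{equation}\label{eq:inner}
u(s)=a_1(s^2)\,\phi_b(s)+a_2(s^2)\,\phi_{2-b}(s),
\end{equation}
with $a=(a_1,a_2)$ holomorphic on the disc. In particular $a\in\LL^+$.

Comparing \eqref{eq:inner} with \eqref{eq:outer}, we find $g(\mu_R)=N_\tau a$, where
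\[
N_\tau=\begin{pmatrix}P_b&-2^{2b-4}\tau_3s^{-2}P_{b-2}\\-2^{-2b}\tau_1s^{-2}P_{-b}&P_{2-b}\end{pmatrix}
\]
and each $P_\beta$ is evaluated at $\tau_2/s^2$. As an operator on $\LL$, this matrix is holomorphic in $\tau$ near $0\in\CC^3$, and $N_0=1$. Apply Lemmas \ref{lem:limit} and \ref{lem:operator} to $\mu_R-\mu_*$. This gives
\[
(N_\tau a)^+-\mathcal R\,(N_\tau a)^-=g(\mu_*).
\]
The left side is an operator on $a\in\LL^+$ that is holomorphic in $\tau$ and is the identity at $\tau=0$. So for small $d$, the pair $a$ is the value of a holomorphic $\LL^+$-valued function of $\tau$, whose value at $0$ is $g(\mu_*)$.

Finally, let $s\downarrow-d$. Then
\[
u(s)\sim\frac{p_R(R)}{\sqrt{2R(s+d)}},\qquad\phi_\beta(s)\sim\frac{(d/2)^{\beta-1/2}\sin\pi\beta}{\sqrt{s+d}} .
\]
Substituting in \eqref{eq:inner}, we obtain
\[
p_R(R)=\sqrt{2R}\,\sin(\pi b)\left((d/2)^{b-1/2}a_1(\tau_2)-(d/2)^{3/2-b}a_2(\tau_2)\right).
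\]
This has the required form, and $\alpha(0)\ne0$ by Lemma \ref{lem:limit}.
\end{proof}

\section{Special Exponents}\label{sec:special}
\subsection{Case: $\theta=1$}\label{sec:one}
Here $h=3$, and Theorem \ref{thm:main} says that $V_1$ has a simple zero at $-\rho_1$. By \eqref{eq:euler},
\[
V_1(z)/z=1+12z+36z^2+112z^3+150z^4+432z^5+\cdots .
\]
At $z=-\frac19$, the terms shown add up to less than $-0.02$. The remaining terms contribute at most $\sum_{n\ge7}n^49^{1-n}<0.01$. So $V_1$ has a zero in $(-\frac19,0)$. By \eqref{eq:negative} it has none in $(-\rho_1,0)$, and therefore
\begin{equation}\label{eq:ninth}
E_*(1)>\log9 .
\end{equation}

\subsection{Cases: $\theta=6/5$ and $\theta=\sqrt2$}
The table of Chern numbers in \cite{NW} gives the following values of $k_n(\theta)/n^3$, to three significant figures.
\[
\begin{array}{c|ccccc}
n&4&5&6&7&8\\\hline
\theta=6/5&18.7&44.8&85.1&254&336\\
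\theta=\sqrt2&45.0&157&522&1850&6500
\end{array}
\]
In the first row the successive ratios oscillate more and more, as one expects from a singularity on the negative axis. The second row has $h=4$, so that singularity is absent, and the ratios stay near $3.5$. These numbers are not used in any proof.

\section{Signs of Top Chern Numbers}\label{sec:signs}
We prove Theorem \ref{thm:signs} by showing that $V_\theta$ continues along the positive axis beyond $\rho_\theta$.

\begin{prop}\label{prop:positive-axis}
For $0<\theta\le6/5$, the series $V_\theta$ continues analytically along $[0,e^{-1/2}3^{-\theta}]$.
\end{prop}
\begin{proof}
The Chern roots of $K_n$ come in opposite pairs. So for $\varphi=(1+x^2)^{\theta/2}$ we have $\int_{K_n}\varphi(T)=(-1)^{n-1}k_n(\theta)$. In this proof we take $f=\theta\log(1+x^2)$, and Proposition \ref{prop:capacity} reads
\[
V_\theta(e^{-E(R)})=1/E'(R)^2 .
\]
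It suffices to show that each $R\le2$ is admissible, that $E'(R)<0$ there, and that $E(2)\le\frac12+\theta\log3$.

Let $\nu=p\,\omega\in\MM_R$ have mass $0$, and put
\[
N^2=\tfrac12I_0(\nu)=\sum_{j\ge2}\frac{p_j^2}{2j}=\int_0^\infty\hat\nu(\xi)^2\,\frac{d\xi}\xi .
\]
In terms of Bessel functions, $\hat\nu(\xi)=\sum(-1)^{j/2}p_jJ_j(R\xi)$. Parseval's identity for $e^{iy\sin t}$ gives $\sum_{j\ge2}j^2(j^2-1)J_j(y)^2=3y^4/16$. Also $2j\le j^2(j^2-1)/3$ for $j\ge2$. Since $R\le2$, Cauchy--Schwarz yields
\begin{equation}\label{eq:small-xi}
|\hat\nu(\xi)|\le N\xi^2 .
\end{equation}
Hence
\[
\int_0^\infty e^{-\xi}\hat\nu^2\,\frac{d\xi}\xi\le\Big(e^{-1}+\frac{1-e^{-1}}4\Big)N^2\le0.53\,N^2 .
\]
Using $\log(1+x^2)=2\int_0^\infty(1-\cos\xi x)e^{-\xi}d\xi/\xi$, we get
\[
\tfrac12I(\nu)=N^2-\theta\int_0^\infty e^{-\xi}\hat\nu^2\,\frac{d\xi}\xi\ge0.36\,N^2 .
\]
So $R$ is admissible.

Now take $\nu=\mu_R-\omega$. We have $I(\mu_R,\nu)=0$ and $I_0(\omega,\nu)=0$. With \eqref{eq:small-xi}, these give
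\[
0.36\,N^2\le\tfrac12I(\nu)=\theta\int_0^\infty e^{-\xi}J_0(R\xi)\,\hat\nu(\xi)\,\frac{d\xi}\xi\le\theta N .
\]
Thus $N\le\frac{10}3$, and $\hat\mu_R(\xi)\ge1-\xi^2-N\xi^2\ge1-\frac{25}4\xi^2$. It follows that
\[
\iint\frac{d\mu_R\,d\mu_R}{1+(x-y)^2}=\int_0^\infty e^{-\xi}\hat\mu_R^2\,d\xi\ge\int_0^{2/5}(1-\xi)\left(1-\tfrac{25}4\xi^2\right)^2d\xi=\frac{14}{75}.
\]
Since $xf'(x)=2\theta-2\theta/(1+x^2)$, Lemma \ref{lem:vary} (2) gives
\[
RE'(R)\le-2+2\cdot\tfrac65\cdot\tfrac{61}{75}<0 .
\]

Finally, $E(2)$ is at most the energy of the semicircle law on $[-2,2]$. This law has $p=1-T_2(x/2)$, so $I_0=\frac12$, and it has variance $1$. Jensen's inequality gives $E(2)\le\frac12+\theta\log3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:signs}]
We return to the energy $I_\theta$ of Section \ref{sec:main}. For $0\le\theta\le2$, let $E_*(\theta)$ be its infimum on elements of $\HH$ of mass $1$. This is an infimum of affine functions of $\theta$, so it is concave. We know that $E_*(0)=\log16$, that $E_*(1)>\log9$ by \eqref{eq:ninth}, and that $E_*(2)\ge\frac12$ by Lemma \ref{lem:coercive}. So for $0<\theta\le6/5$,
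\[
E_*(\theta)\ge\tfrac45\log9+\tfrac1{10}>1.85>\tfrac12+\tfrac65\log3 .
\]
That is, $\rho_\theta<e^{-1/2}3^{-\theta}$.

The only number of the form $2\cos(\pi/h)$ in $(0,6/5]$ is $1$. For $\theta\ne1$, Theorem \ref{thm:main} therefore shows that the radius of convergence $r$ of $V_\theta$ satisfies $0<r\le\rho_\theta$. By Proposition \ref{prop:positive-axis}, the point $z=r$ is not a singularity of $V_\theta$. By Pringsheim's theorem, the coefficients of $V_\theta$ are neither eventually non-negative nor eventually non-positive.
\end{proof}

\end{document}
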